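\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newtheorem*{formal}{Theorem 2}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\pparagraph}[1]{\medskip\noindent{\bf #1}}
\newcommand{\bits}{\{-1,1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tail}{tail}

\title{Fooling intersections of low-weight halfspaces:\\
a short proof via bounded independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

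\begin{abstract}
A halfspace has \emph{weight $t$} if it can be written with integer
coefficients of magnitude at most $t$. Servedio and Tan proved that
intersections of $k$ such halfspaces over $\bits^n$ are $\delta$-fooled by an
explicit generator with seed length $\poly(\log n,\log k,t,1/\delta)$. We give
a short proof of their theorem in a stronger form: every
$\poly(\log n,\log k,t,1/\delta)$-wise independent distribution fools these
functions.

We approximate the intersection by the reciprocal of a low-degree polynomial,
and observe that bounded independence fools such a reciprocal once its Fourier
tail is small. The proof needs no hashing, hybrid argument, coupling,
invariance principle or Gaussian geometry. The one substantial result it quotes
is the Linial--Mansour--Nisan bound on the Fourier tail of a CNF.
\end{abstract}

\section{Introduction}

A \emph{halfspace}, or \emph{linear threshold function} (LTF), is a function
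$\ind[w\cdot x\le\theta]$ of $x\in\bits^n$. An \emph{intersection of $k$ LTFs}
is the {\sc And} of $k$ such functions, that is, the feasible set of a Boolean
integer program with $k$ constraints. We are interested in pseudorandom
generators for these sets whose seed length is polylogarithmic in $k$.

\begin{definition}[Pseudorandom generator]
Let $\bU$ be uniform on $\bits^n$. A random variable $\bZ\in\bits^n$
\emph{$\delta$-fools} $F:\bits^n\to\R$ if $|\E F(\bZ)-\E F(\bU)|\le\delta$. An
\emph{explicit pseudorandom generator} (PRG) for a class of functions is a
deterministic $\poly(n)$-time algorithm whose output on a uniformly random seed
$\delta$-fools every member of the class.
\end{definition}

\subsection{Prior work}

\pparagraph{Bounded independence.}
Bounded independence fools CNFs \cite{Baz09,Raz09} and single LTFs
\cite{DGJSV10}. It also fools intersections of $k$ LTFs \cite{DKN10,GOWZ10},
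but all the bounds we know of are polynomial in $k$. This is so even in
Gaussian space, where a recent bound for constant error is $\tilde O(k^3)$
\cite{KSV26}.

\pparagraph{Generators based on hashing.}
Polylogarithmic dependence on $k$ has been achieved with the generator of Meka
and Zuckerman \cite{MZ13}, which hashes the variables into buckets and fills
the buckets independently. Harsha, Klivans and Meka \cite{HKM12} analyzed it
for intersections of \emph{regular} LTFs, those with no dominant coefficient.
Servedio and Tan \cite{ST17} extended the analysis to low-weight LTFs.
O'Donnell, Servedio and Tan \cite{OST22} handled arbitrary weights with a
variant of the generator, and Qin, Yao, Zhao and Zhou \cite{QYZZ26} carried
that analysis over to thresholds of LTFs. To our knowledge, these last three
papers contain the only earlier proofs of the theorem of \cite{ST17}.

\subsection{Our main result: a short proof for low-weight LTFs}

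An LTF has \emph{weight $t$} if it has a representation with
$w\in\{-t,\dots,t\}^n$. The first assertion below is the main theorem of
\cite{ST17}. The second appears to be new.

\begin{theorem}[PRG for intersections of low-weight LTFs]\label{thm:main}
Let $k,t\in\N$ and $\delta\in(0,1)$. Intersections of $k$ weight-$t$ LTFs over
$\bits^n$ have an explicit PRG with error $\delta$ and seed length
$\poly(\log n,\log k,t,1/\delta)$. Indeed, they are $\delta$-fooled by every
$r$-wise independent distribution, for some
\[
r=O\left(\frac{t^2\log^4(2k/\delta)}{\delta^2}
+\frac{\log^8(2k/\delta)\,\log^2 n}{\delta^4}\right).
\]
\end{theorem}

\pparagraph{Our most general result.}
An LTF is \emph{$s$-sparse} if $w$ has at most $s$ nonzero entries, and
\emph{$\sigma$-regular} if $\|w\|_\infty\le\sigma\|w\|_2$. A
\emph{$(k,s,\sigma)$-intersection} is an intersection of $k$ LTFs, each having
at least one of these two properties. Like \cite{ST17}, we derive
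Theorem~\ref{thm:main} from a result about this class.

\begin{theorem}[Informal statement]\label{thm:general}
Every $(k,s,\sigma)$-intersection is fooled by
$\poly(\log n,\log k,s,1/\sigma)$-wise independence, with error
$O(\sigma\log^{3/2}(2k/\sigma))$.
\end{theorem}

This also implies the most general theorem of \cite{ST17}
(Remark~\ref{rem:ST}). We do not treat the arbitrary weights of \cite{OST22}.

\section{Our approach}

We start from the decomposition used in \cite{ST17}. A
$(k,s,\sigma)$-intersection equals $G\wedge H$, where $G$ collects the sparse
LTFs and $H$ the remaining regular ones. Note that $G$ is a CNF of width $s$.

\subsection{Sketch of the earlier analyses}

The proof in \cite{ST17} replaces $G\wedge H$ by a smooth function due to
Bentkus \cite{Ben90}, and derandomizes one bucket at a time using Taylor's
theorem. Because $G$ can jump, each step needs a coupling built from the
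Bazzi--Razborov theorem, followed by estimates of conditional moments. The
Taylor remainders are controlled by hashing and moment lemmas from
\cite{HKM12}. Removing the smoothing takes the invariance principle of
\cite{HKM12} and Nazarov's bound on Gaussian surface area \cite{Naz03}. The
proof in \cite{OST22} keeps the buckets, the hybrid argument, Bentkus's
function and a PRG for CNFs. It exploits the product form of Bentkus's
function, and removes the smoothing with a new Littlewood--Offord theorem for
polytopes.

\subsection{Sketch of our analysis}

If $P\ge1$ and $p$ are low-degree polynomials, then
\[
(1/P-p)^2\le(1-Pp)^2 .
\]
The right side is a low-degree polynomial, so bounded independence preserves
its expectation. Hence a very good approximation to $1/P$ under the uniform
distribution is a good approximation under \emph{every} distribution with
enough independence. Approximations of this kind can be multiplied. So $G$ and
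$H$ may be treated separately, and their interaction, which is the main
difficulty in \cite{ST17}, costs one application of Cauchy--Schwarz.

Both functions are close to reciprocals:
\[
G\approx\frac1{1+\sigma^{-1}\cdot\#\{\text{violated sparse LTFs}\}},
\qquad
H\approx\frac1{1+\sum_j z_j^D}.
\]
Here $D$ is a large even integer and $z_j$ is an affine function that equals
$1$ on the boundary of the $j$-th regular LTF. The first reciprocal is an
average of CNFs, so its Fourier tail is small. For the second, the derivatives
of the denominator are bounded in terms of the denominator itself, with no
factor of $k$, and the product rule turns this into a tail bound. It remains to
show that few points lie near the boundary of $H$, which we do by flipping one
bit.

\subsubsection{Old and new ingredients in our approach}

Bounding an error by a square built from Fourier truncations is the method of
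Bazzi \cite{Baz09}, Razborov \cite{Raz09} and Braverman \cite{Bra10}. Our
reciprocal for $G$ is a rescaling of Bazzi's ``cover'' function, and the idea
of bounding its tail by averaging is his. Bounds on the derivatives of a
polynomial relative to its value are central in work on Gaussian polynomial
threshold functions \cite{KM22,DK26}. Diakonikolas and Kane \cite{DK26} also
apply moment matching to a square multiplied by a high even power. Our
anticoncentration lemma is a Boolean form of Nazarov's inequality, of a kind
already proved in \cite{OST22}. Its proof adapts the concentration inequality
technique of Stein's method \cite{CGS11}.

What we have not found elsewhere is the use of reciprocals for halfspaces
(Lemmas~\ref{lem:divide} and~\ref{lem:regular}) and the one-paragraph proof of
Lemma~\ref{lem:anti}.

\section{Notation and preliminaries}

Boolean functions take values in $\{0,1\}$, with $1$ meaning true; the $\pm1$
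convention of \cite{ST17} doubles all errors. Logarithms are base $2$, and
$n\ge2$.

\pparagraph{Probability background.}
A random variable $\bZ\in\bits^n$ is \emph{$r$-wise independent} if any $r$ or
fewer of its coordinates are jointly uniform. In that case
$\E p(\bZ)=\E p(\bU)$ for all polynomials $p$ of degree at most $r$. Such a
$\bZ$ can be generated explicitly from $O(r\log n)$ bits \cite{ABI86}. For a
unit vector $w$ and an integer $L\ge1$, termwise comparison with the Gaussian
moment gives Khintchine's inequality
\begin{equation}\label{eq:khintchine}
\E\big[(w\cdot\bU)^{2L}\big]\le 1\cdot3\cdots(2L-1)\le(2L)^L .
\end{equation}

\pparagraph{Fourier tails.}
For $f:\bits^n\to\R$ write $f=\sum_T\hat f(T)\prod_{i\in T}x_i$,
$\|f\|_2=\E[f(\bU)^2]^{1/2}$ and $\|f\|_\infty=\max_x|f(x)|$. Let $f^{\le R}$
be the sum of the terms with $|T|\le R$, and let
$\tail_R(f)=\|f-f^{\le R}\|_2$. This is a seminorm in $f$. We use the following
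textbook consequence of H{\aa}stad's switching lemma.

\begin{theorem}[\cite{LMN93}; see Section 4.4 of \cite{OD14}]\label{thm:LMN}
There is an absolute constant $C$ such that $\tail_R(g)\le\varepsilon$ for every
width-$s$ CNF $g$, every $\varepsilon\in(0,1/2]$ and every
$R\ge Cs\log(1/\varepsilon)$.
\end{theorem}

\pparagraph{Discrete calculus.}
Let $x^{\oplus S}$ be $x$ with the coordinates in $S$ negated. Put
$\partial_if(x)=f(x^{\oplus i})-f(x)$, $\partial_S=\prod_{i\in S}\partial_i$, and
\[
|\nabla^bf|(x)=\Big(\sum_{|S|=b}\partial_Sf(x)^2\Big)^{1/2}.
\]
Iterating
$\partial_i(gf)(x)=g(x)\,\partial_if(x)+\partial_ig(x)\,f(x^{\oplus i})$ gives
the product rule
\begin{equation}\label{eq:leibniz}
\partial_A(gf)(x)=\sum_{S\subseteq A}\partial_Sg(x)\cdot
(\partial_{A\setminus S}f)(x^{\oplus S}).
\end{equation}
The operator $\partial_A$ multiplies the monomial $\prod_{i\in T}x_i$ by
$(-2)^{|A|}$ if $A\subseteq T$, and by $0$ otherwise. So by Parseval's identity,
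\begin{equation}\label{eq:parseval}
\E\big[|\nabla^df|(\bU)^2\big]=4^d\sum_T\binom{|T|}{d}\hat f(T)^2 .
\end{equation}

\section{Our PRG and the statements of our main results}

Our PRG is any explicit generator of $r$-wise independent bits with seed length
$O(r\log n)$.

\begin{formal}[Formal statement]
Let $k,s\in\N$, $\sigma\in(0,1)$ and $L=\lceil\log(k/\sigma)\rceil$. For some
\[
r=O\big(sL+\sigma^{-4}L^2\log^2n\big),
\]
every $r$-wise independent distribution fools every
$(k,s,\sigma)$-intersection with error at most $28\,\sigma L^{3/2}$.
\end{formal}

\begin{observation}[Sparse or regular \cite{ST17}]\label{obs:dichotomy}
If $s\ge(t/\sigma)^2$, then every weight-$t$ LTF is $s$-sparse or
$\sigma$-regular.
\end{observation}
\begin{proof}
If more than $s$ of the integers $w_i$ are nonzero, then
$\sigma\|w\|_2\ge\sigma\sqrt s\ge t\ge\|w\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:general}]
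Take $\sigma=c_0\delta/\log^{3/2}(2k/\delta)$ and $s=\lceil(t/\sigma)^2\rceil$,
where $c_0\in(0,1)$ is a constant. Then $L\le(3+\log(1/c_0))\log(2k/\delta)$, so
$28\sigma L^{3/2}\le\delta$ if $c_0$ is small enough. Now apply
Observation~\ref{obs:dichotomy} and Theorem~\ref{thm:general}.
\end{proof}

\begin{remark}\label{rem:ST}
In \cite{ST17} a unit vector is called $\tau$-regular if
$\sum_iw_i^4\le\tau^2$. Theorem~2 of that paper fools intersections of $k$ LTFs
that are $s$-sparse or $\tau$-regular in this sense, with seed length
$\poly(\log n,\log k,s,1/\tau)$ and error
$O((\log k)^{8/5}(\tau\log(1/\tau))^{1/5})$. Such a vector has
$\|w\|_\infty\le\sqrt\tau$. Taking $\sigma=\sqrt\tau$ therefore recovers that
theorem, with the smaller error $O(\sqrt\tau\log^{3/2}(2k/\tau))$.
\end{remark}

From now on $k,s,\sigma,L$ are fixed as in Theorem~\ref{thm:general}. In
particular $k2^{-L}\le\sigma$.

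\section{Fooling the test function $1/(PQ)$}

\begin{definition}
A function $P:\bits^n\to[1,\infty)$ is \emph{$R$-good} if it has degree at most
$R$ and $\|P\|_\infty\cdot\tail_R(1/P)\le\sigma$.
\end{definition}

An $R$-good function remains good when $R$ is increased.

\begin{lemma}[Bounded independence fools reciprocals]\label{lem:divide}
If $P$ and $Q$ are $R$-good, then every $4R$-wise independent $\bZ$ fools
$1/(PQ)$ with error at most $4\sigma$.
\end{lemma}
\begin{proof}
Let $p=(1/P)^{\le R}$ and $q=(1/Q)^{\le R}$. Since $P\ge1$ and $(1-Pp)^2$ has
degree at most $4R$,
\begin{equation}\label{eq:key}
\E\big[(1/P-p)(\bZ)^2\big]\le\E\big[(1-Pp)(\bZ)^2\big]
=\|P\cdot(1/P-p)\|_2^2\le\sigma^2 .
\end{equation}
The same holds for $Q$ and $q$. Also $\E[q(\bZ)^2]=\|q\|_2^2\le\|1/Q\|_2^2\le1$.
Applying Cauchy--Schwarz to both terms on the right of
\[
\frac1{PQ}-pq=\frac1P\Big(\frac1Q-q\Big)+q\,\Big(\frac1P-p\Big)
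\]
shows that $\E[1/(PQ)(\bZ)]$ is within $2\sigma$ of $\E[(pq)(\bZ)]$. The same is
true with $\bU$ in place of $\bZ$, and $\E[(pq)(\bZ)]=\E[(pq)(\bU)]$.
\end{proof}

The next two lemmas supply $P$ for the sparse LTFs and $Q$ for the regular
ones.

\begin{lemma}[The sparse part]\label{lem:sparse}
Given at most $k$ LTFs, all $s$-sparse, let $N(x)$ be the number of them that
are false at $x$. Then $P=1+N/\sigma$ is $R$-good for some $R=O(sL)$.
\end{lemma}
\begin{proof}
Clearly $\deg P\le s$ and $1\le P\le2^{L+1}$. Draw $u$ uniformly from $[0,1]$,
and then delete each LTF independently with probability $u^{1/\sigma}$. The
{\sc And} of the surviving LTFs is a width-$s$ CNF, and it accepts $x$ with
probability $\int_0^1u^{N(x)/\sigma}\,du=1/P(x)$. So $1/P$ is an average of
width-$s$ CNFs. By Theorem~\ref{thm:LMN} and the triangle inequality,
$\tail_R(1/P)\le2^{-2L-1}\le\sigma/\|P\|_\infty$ for some $R=O(sL)$.
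\end{proof}

\begin{lemma}[The regular part]\label{lem:regular}
Let $D\ge L$ be an even integer and let $m\le k$. Let $z_1,\dots,z_m$ be affine
functions, each of the form $a_0+a\cdot x$ with $|a_0|\le2$, $\|a\|_2\le1$ and
$\|a\|_\infty\le1/D$. Then $Q=1+\sum_jz_j^D$ is $R$-good for some
$R=O(D^4\log^2n)$.
\end{lemma}

\section{The Fourier tail of $1/Q$: Proof of Lemma~\ref{lem:regular}}

Let $\Lambda=220D$. We first bound the derivatives of $Q$, and then those of
$1/Q$.

\begin{claim}\label{claim:Q}
For all $b\ge1$ and $x\in\bits^n$ we have $|\nabla^bQ|(x)\le\Lambda^bQ(x)$.
\end{claim}
\begin{proof}
We may assume $b\le D$, as otherwise the left side is $0$. Let $z=a_0+a\cdot x$
be one of the $z_j$, let $\mu=\max(|z(x)|,1/2)$, and let $|S|=b$. Flipping $x_i$
adds $h_i=-2a_ix_i$ to $z$, so $b$ applications of the fundamental theorem of
calculus give
\[
\partial_S(z^D)(x)=\frac{D!}{(D-b)!}\,\prod_{i\in S}h_i\,
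\int_{[0,1]^S}\Big(z(x)+\sum_{i\in S}u_ih_i\Big)^{D-b}du .
\]
The expression in parentheses has magnitude at most $\mu+2b/D\le\mu e^{4b/D}$.
Using $\mu^{-b}\le2^b$ and $4e^4<220$, we get
$|\partial_S(z^D)(x)|\le\Lambda^b\mu^D\prod_{i\in S}|a_i|$. Since
$\sum_{|S|=b}\prod_{i\in S}a_i^2\le\|a\|_2^{2b}\le1$,
\[
|\nabla^b(z^D)|(x)\le\Lambda^b\mu^D\le\Lambda^b\big(2^{-D}+z(x)^D\big).
\]
Now sum over the $z_j$, using the triangle inequality and $m2^{-D}\le1$.
\end{proof}

\begin{claim}\label{claim:tail}
If $d\ge1$ is an integer and $R\ge(2d\Lambda)^2$, then $\tail_R(1/Q)\le2^{-d}$.
\end{claim}
\begin{proof}
Let $f=1/Q$ and $V_d=\max_x|\nabla^df|(x)$, so that $V_0\le1$. For $|A|=d\ge1$ we
have $\partial_A(Qf)=0$, which by \eqref{eq:leibniz} says that
\[
\partial_Af(x)=-\sum_{b=1}^d\ \sum_{S\subseteq A,\,|S|=b}
\frac{\partial_SQ(x)}{Q(x)}\cdot(\partial_{A\setminus S}f)(x^{\oplus S}).
\]
The inner sum has at most $d^b$ terms. By Cauchy--Schwarz and
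Claim~\ref{claim:Q}, its square, summed over all $A$ of size $d$, is at most
\[
d^b\sum_{|S|=b}\Big(\frac{\partial_SQ(x)}{Q(x)}\Big)^2\,
|\nabla^{d-b}f|(x^{\oplus S})^2\le d^b\Lambda^{2b}V_{d-b}^2 .
\]
The triangle inequality now gives $V_d\le\sum_{b=1}^d(\Lambda\sqrt d)^bV_{d-b}$.
Since $\sum_{b\ge1}2^{-b}=1$, induction yields $V_d\le(2\Lambda\sqrt d)^d$.
Finally, $\binom{|T|}d\ge(R/d)^d$ whenever $|T|>R$, so by \eqref{eq:parseval},
\[
\tail_R(f)^2\le\Big(\frac d{4R}\Big)^dV_d^2
\le\Big(\frac{d^2\Lambda^2}R\Big)^d\le4^{-d}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
We have $\deg Q\le D$ and $1\le Q\le1+k(2+\sqrt n)^D$. Since $k/\sigma\le2^D$,
the integer $d=\lceil\log(\|Q\|_\infty/\sigma)\rceil$ is $O(D\log n)$. Apply
Claim~\ref{claim:tail} with this $d$ and $R=(2d\Lambda)^2$.
\end{proof}

\section{Anticoncentration by flipping one bit}

\begin{lemma}\label{lem:anti}
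Let $w^1,\dots,w^m$ be unit vectors with $\|w^j\|_\infty\le\sigma$, let
$\theta_1,\dots,\theta_m\in\R$, and let $M(x)=\max_j(w^j\cdot x-\theta_j)$. For
every $\gamma\ge0$,
\[
\Pr\big[|M(\bU)|\le\gamma\big]\le(2\gamma+4\sigma)\,\E\max_j|w^j\cdot\bU| .
\]
\end{lemma}
\begin{proof}
Let $I=[-\gamma-2\sigma,\gamma+2\sigma]$, and let $\varphi$ be the $C^1$ function
that vanishes to the left of $I$ and has $\varphi''=\ind_I$ almost everywhere.
Then $0\le\varphi'\le2\gamma+4\sigma$, and for all $u\in\R$ and $|h|\le2\sigma$,
\[
\varphi(u+h)-\varphi(u)\ge h\varphi'(u)+\tfrac12h^2\,\ind[|u|\le\gamma].
\]
Fix $x$ and an index $j$ attaining the maximum in $M(x)$. For every $i$ we have
$M(x^{\oplus i})\ge M(x)-2w^j_ix_i$. Since $\varphi$ is nondecreasing and
$\|w^j\|_2=1$,
\[
\sum_{i=1}^n\Big(\varphi(M(x^{\oplus i}))-\varphi(M(x))\Big)
\ge-2\varphi'(M(x))\,(w^j\cdot x)+2\cdot\ind[|M(x)|\le\gamma].
\]
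For uniform $x$ the left side has mean zero, because each $x^{\oplus i}$ is also
uniform. Taking expectations gives the lemma.
\end{proof}

\section{Proving Theorem~\ref{thm:general} using the test function $1/(PQ)$}

We may assume $\sigma L^{3/2}\le1$, since otherwise there is nothing to prove.
Let $F$ be a $(k,s,\sigma)$-intersection. Let $G$ be the {\sc And} of its
$s$-sparse LTFs, and let $P$ be the function that Lemma~\ref{lem:sparse}
associates with them. Thus $P=1$ where $G=1$, and $P\ge1/\sigma$ where $G=0$. If
$F$ has no other LTFs, Lemma~\ref{lem:divide} with $Q=1$ finishes the proof.
Otherwise, write the others as $\ind[w^j\cdot x\le\theta_j]$ with
$\|w^j\|_2=1$ and $\|w^j\|_\infty\le\sigma$. Put
\[
M(x)=\max_j(w^j\cdot x-\theta_j),\qquad F_c(x)=G(x)\cdot\ind[M(x)\le c],
\]
so that $F=F_0$. Our parameters are
\[
B=2\sqrt L,\qquad D=2\lceil B/\sigma\rceil,\qquad\lambda=3BL/D .
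\]
They satisfy $4L\le D\le3B/\sigma$ and $\lambda\le\frac32\sigma L\le B$.

\pparagraph{Typical points.}
Call $x$ \emph{typical} if $|w^j\cdot x|\le B$ for all $j$. If $\bZ$ is $2L$-wise
independent, then \eqref{eq:khintchine} gives
$\E\max_j(w^j\cdot\bZ)^{2L}\le k(2L)^L\le\sigma B^{2L}$. By the inequalities of
Markov and Jensen,
\begin{equation}\label{eq:typical}
\Pr[\bZ\text{ is not typical}]\le\sigma
\qquad\text{and}\qquad\E\max_j|w^j\cdot\bZ|\le B .
\end{equation}

\pparagraph{The test function.}
Fix $c\in\R$, let $\theta_j'$ be the point of $[-2B,2B]$ nearest to
$\theta_j+c$, and set
\[
z_j(x)=1+\frac{w^j\cdot x-\theta'_j}{3B},\qquad Q=1+\sum_jz_j^D .
\]
The $z_j$ meet the hypotheses of Lemma~\ref{lem:regular}, because
$\sigma/(3B)\le1/D$. So $P$ and $Q$ are both $R$-good for some
$R=O(sL+\sigma^{-4}L^2\log^2n)$, which we take to be at least $L$ and
independent of $F$ and $c$. Let $r=4R$, and let $\bZ$ be $r$-wise independent.

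Suppose $x$ is typical. Then every $z_j(x)$ is nonnegative. Moreover, if
$\theta_j'\ne\theta_j+c$, then $w^j\cdot x-\theta_j'$ and
$w^j\cdot x-\theta_j-c$ have the same sign, and both have magnitude at least
$B\ge\lambda$. Therefore:
\begin{itemize}
\item If $M(x)\le c-\lambda$, then every $z_j(x)$ lies in $[0,1-L/D]$, so
$Q(x)\le1+ke^{-L}\le1+\sigma$.
\item If $M(x)>c+\lambda$, then some $z_j(x)$ is at least $1+L/D\ge2^{L/D}$, so
$Q(x)\ge2^L\ge1/\sigma$.
\end{itemize}
Hence at every typical point,
\begin{equation}\label{eq:sandwich}
F_{c-\lambda}-\sigma\le\frac1{PQ}\le F_{c+\lambda}+\sigma .
\end{equation}

\pparagraph{Conclusion.}
The functions $F_{c\pm\lambda}$ and $1/(PQ)$ take values in $[0,1]$. So by
\eqref{eq:typical}, both inequalities in \eqref{eq:sandwich} hold in
expectation, under $\bZ$ and under $\bU$, with $2\sigma$ in place of $\sigma$.
Taking $c=\lambda$ and using Lemma~\ref{lem:divide},
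\[
\E F(\bZ)\le\E\frac1{PQ}(\bZ)+2\sigma\le\E\frac1{PQ}(\bU)+6\sigma
\le\E F_{2\lambda}(\bU)+8\sigma .
\]
In the same way, $c=-\lambda$ gives $\E F(\bZ)\ge\E F_{-2\lambda}(\bU)-8\sigma$.
The functions $F_{\pm2\lambda}$ agree with $F$ unless $|M|\le2\lambda$. By
Lemma~\ref{lem:anti} and \eqref{eq:typical},
\[
|\E F(\bZ)-\E F(\bU)|\le8\sigma+(4\lambda+4\sigma)B\le28\,\sigma L^{3/2}.
\]
This proves Theorem~\ref{thm:general}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
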